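\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dtop}{\mathcal{D}^{\mathrm{top}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CH}{CH}

\title{The dual complex and stable linearizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

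\begin{abstract}
Let $G$ be an abelian $p$-group of rank $n$ acting on a variety of dimension $n$. We show that all the mod $p$ homology groups of the top-dimensional part of Esser's dual complex are stable $G$-birational invariants. For $p$ odd, so is the top integral homology group. We also prove that abelian group actions of rank greater than $\max(n/2+1,\,n-\lfloor d/2\rfloor)$ on smooth hypersurfaces of dimension $n\geq 3$ and degree $d\geq 3$ are never stably linearizable. For cubics, this bound is within one of being optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Two $G$-varieties $X$ and $Y$ are \textit{stably $G$-birational} if $X\times\PP^a$ and $Y\times\PP^b$ are $G$-birational for some $a$ and $b$, where $G$ acts trivially on the projective spaces. An action is \textit{(stably) linearizable} if it is (stably) $G$-birational to the action on $\PP(V)$ for a representation $V$ of $G$.

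Many tools of equivariant birational geometry, such as the Burnside invariants of \cite{KT1}, do not survive stabilization. Those that do include the existence of fixed points for abelian subgroups \cite[App.~A]{RY1}, the group $H^1(G,\mathrm{Pic}(X))$ \cite{BP}, and equivariant decomposition of the diagonal \cite{KT3}. The first two say nothing about a hypersurface of dimension at least $3$ with a fixed point.

In \cite{Esser}, Esser attached a \textit{dual complex} $\D_G(X)$ to a $G$-variety of dimension $n$, and proved that $H_{n-1}(\D_G(X);\Z)$ is a $G$-birational invariant. He deduced that an abelian group of rank $n$ cannot act linearizably on a smooth hypersurface of dimension $n\geq3$ and degree $d\geq 3$. The top homology of the dual complex of $X\times\PP^1$ is always zero, so his theorem gives no information about stable equivalence.

We show that the dual complex of $X$ nevertheless carries stable invariants. Let $\Dtop_G(X)$ be the union of its closed $(n-1)$-simplices. When $G$ is an abelian $p$-group of rank $n$, the homology of $\Dtop_G(X)$ with $\F_p$-coefficients is a stable $G$-birational invariant in \textit{every} degree. When $p$ is odd, Esser's integral group is a stable invariant as well (Theorem~\ref{main}). Some hypothesis on $G$ is needed, since the last statement fails for $S_3\times\Z/2$ (Example~\ref{nonabelian}). We do not know whether it holds for $p=2$.

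We then strengthen the result on hypersurfaces in both its conclusion and its range. An abelian action of rank $r>n/2+1$ is not stably linearizable if $r>n-\lfloor d/2\rfloor$, and it is not linearizable if $r>n-\lceil d/2\rceil$ (Theorem~\ref{hypersurfaces}). The stably rational cubics of Tschinkel and Zhang \cite{TZ} turn out to carry stably linearizable actions of rank $n-2$ (Example~\ref{cubics}), so for cubics the stable bound is within one of being optimal. We also find groups of rank about $\log_p n$ for which every invariant smooth hypersurface has fixed points and none is stably linearizable (Example~\ref{lowrank}). This addresses the question about low rank at the end of \cite{Esser}.

The closest earlier result on hypersurfaces that we know of is due to Colliot-Th\'el\`ene \cite[\S4]{CT1}; see also \cite{CL}. He found diagonal cubics of every dimension over iterated Laurent series fields which have a rational point but are not retract rational. By twisting \cite{DR}, some actions of large rank on Fermat cubics are therefore not stably linearizable. Our chain complex combines the determinant of weights from \cite{RY3} with a pushforward modeled on that of Rost's cycle complexes \cite{Rost}. Complexes of a different kind, attached to degenerations, were used to obstruct stable rationality by Hotchkiss and Stapleton \cite{HS}.

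\subsection{Notation}
Varieties are irreducible and defined over an algebraically closed field $k$ of characteristic zero. Groups are finite, $p$ is a prime, and actions are not assumed faithful unless we say so. The \textit{rank} of an abelian group $A$ is its minimal number of generators, and $A^*$ is its character group, written additively. A function has \textit{weight} $\chi\in A^*$ if $A$ scales it by $\chi$. A \textit{blowup} always has a smooth invariant center whose components form one orbit. Every equivariant rational map of smooth projective varieties is resolved by a sequence of blowups \cite{RY2}.

\section{Dual Complexes}
\label{sec:main}

We will use two results of Koll\'ar and Szab\'o \cite[Propositions A.2 and A.4]{RY1}. Let $A$ be abelian and let $u:Z\dashrightarrow Z'$ be an equivariant rational map of smooth projective varieties. If $Z$ has a fixed point, then so does $Z'$ (\textit{going down}). The converse holds if $A$ is a $p$-group and $u$ is dominant of finite degree prime to $p$ (\textit{going up}).

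\begin{definition}
Let $G$ act faithfully with abelian stabilizers on a smooth projective variety $X$ of dimension $n$. The \textit{dual complex} $\D_G(X)$ of \cite{Esser} has one $(c-1)$-simplex for each subvariety of codimension $c\geq1$ which is a component of $X^H$ for some abelian subgroup $H$ of rank $c$. The face relation is reverse inclusion. We let $\Dtop_G(X)$ be the subcomplex consisting of the $(n-1)$-simplices and their faces.
\end{definition}

The two complexes have the same $H_{n-1}$. The subcomplex already appears in Esser's proof, where a blowup changes it only by a stellar subdivision.

\begin{theorem}
\label{main}
Let $G$ be an abelian $p$-group of rank $n$ acting faithfully on smooth projective varieties $X$ and $Y$ of dimension $n$. Suppose that $X$ and $Y$ are stably $G$-birational. Then:
\begin{enumerate}
\item $H_i(\Dtop_G(X);\F_p)\cong H_i(\Dtop_G(Y);\F_p)$ for all $i$;
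\item $H_{n-1}(\D_G(X);\Z)\cong H_{n-1}(\D_G(Y);\Z)$ if $p$ is odd.
\end{enumerate}
\end{theorem}

The plan is to make the mod $p$ cohomology of $\Dtop_G$ covariant for equivariant rational maps. It is essential to allow actions with a kernel. A homotopy $X\times\PP^1\dashrightarrow Y$ then becomes a map of the same kind, for the group $G\times\mu_p$, after we extract a $p$th root of its parameter.

Let $A$ be an elementary abelian $p$-group. For an $A$-variety $Z$, let $A_Z$ be the kernel of the action and put $M_Z\coloneqq(A/A_Z)^*\subset A^*$. This $\F_p$-vector space is the set of weights of nonzero rational functions on $Z$. The group $A/A_Z$ acts faithfully on the tangent space at any smooth fixed point, so $\dim M_Z\leq\dim Z$ if there is such a point.

We call an $A$-variety $X$ \textit{full} if it is smooth and projective, $X^A\neq\emptyset$, and $\dim M_X=\dim X$. A \textit{stratum} of $X$ is a component of $X^B$, for some $B\subset A$, which meets $X^A$. At a point $x\in X^A$ there are local parameters whose weights form a basis of $M_X$. The strata through $x$ are locally cut out by the subsets of these parameters. In particular, every stratum is full.

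\begin{lemma}
\label{strata}
An invariant closed subvariety $Z$ of a full variety $X$ is a stratum if and only if an equivariant resolution of $Z$ has a fixed point. Hence an equivariant morphism of full varieties maps strata onto strata.
\end{lemma}

\begin{proof}
Suppose that a resolution of $Z$ has a fixed point, with image $x$. Since the weights at $x$ are linearly independent, at most $\dim M_Z$ of them lie in $M_Z$. Thus
$$\dim Z\leq\dim_xX^{A_Z}\leq\dim M_Z\leq\dim Z,$$
and $Z$ is a component of $X^{A_Z}$. The remaining assertions follow by going down.
\end{proof}

Let $D\subset S$ be strata of dimensions $i-1$ and $i$. The group $A_D/A_S\cong\Z/p$ acts faithfully on the normal bundle of $D$ in $S$, so the order along $D$ of an invariant function on $S$ is divisible by $p$. We therefore have a linear form
$$\lambda_{D/S}:M_S\to\F_p,\qquad \chi\mapsto\ord_D(\varphi)\bmod p,$$
where $\varphi\in k(S)^\times$ is any function of weight $\chi$. Its kernel is $M_D$. Contraction with $\lambda_{D/S}$ is an isomorphism $\iota_{D/S}:\bigwedge^iM_S\to\bigwedge^{i-1}M_D$.

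\begin{definition}
For a full variety $X$, let $C_i(X)\coloneqq\bigoplus_S\bigwedge^iM_S$, where $S$ runs over the strata of dimension $i$. Write $[S,\omega]$ for the element $\omega$ of the summand $S$, and put
$$\partial[S,\omega]\coloneqq\sum_{D}[D,\iota_{D/S}\,\omega],$$
where $D$ runs over the strata of codimension one in $S$.
\end{definition}

Suppose that the action is faithful and $\dim X=n$. The strata correspond to the simplices of $\Dtop_A(X)$, with $X$ as the empty simplex. Order the divisorial strata and choose a generator $\omega_X$ of $\bigwedge^nM_X$. If $D_1<\dots<D_c$ are the divisorial strata containing $S$, put $\omega_S\coloneqq\iota_{D_1/X}\cdots\iota_{D_c/X}\,\omega_X$, with the contractions taken in $\bigwedge M_X$. When $D$ is cut out on $S$ by a divisorial stratum $D_0$, the form $\lambda_{D/S}$ is the restriction of $\lambda_{D_0/X}$. Hence
\begin{equation}
\label{incidence}
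\iota_{D/S}\,\omega_S=[S:D]\,\omega_D,
\end{equation}
where $[S:D]=\pm1$ is the usual incidence number. So $C_\bullet(X)$ is the augmented cochain complex of $\Dtop_A(X)$, and
\begin{equation}
\label{comparison}
H_i(C_\bullet(X))\cong\widetilde H^{n-1-i}(\Dtop_A(X);\F_p).
\end{equation}
For an action with a kernel, the same holds with $A/A_X$ in place of $A$.

\begin{lemma}
\label{push}
An equivariant morphism $u:X\to Y$ of full varieties induces a map of complexes
$$u_*:C_\bullet(X)\to C_\bullet(Y),\qquad[S,\omega]\mapsto\deg(S/u(S))\,[u(S),\omega],$$
where the right side is zero if $\dim u(S)<\dim S$. This construction is functorial.
\end{lemma}

\begin{proof}
By Lemma~\ref{strata}, $u(S)$ is a stratum. We have $M_{u(S)}\subset M_S$, with equality if the dimensions agree, so the formula makes sense. Functoriality is clear. To prove $u_*\partial[S,\omega]=\partial u_*[S,\omega]$, we may assume that $S=X$ and $u(S)=Y$. Both sides vanish if $\dim X\geq\dim Y+2$.

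For the other cases, let $E\subset Y$ be a stratum of dimension $\dim X-1$, and let $\varphi\in k(X)^\times$ have weight $\chi$. We claim that
\begin{equation}
\label{congruence}
\sum_{D}\ord_D(\varphi)\deg(D/E)\equiv\sum_{D\text{ a stratum}}\lambda_{D/X}(\chi)\deg(D/E)\pmod p,
\end{equation}
where both sums are over prime divisors with $u(D)=E$. Indeed, the terms on the left are constant on $A$-orbits, so only invariant divisors matter. If $D$ is invariant and $\deg(D/E)$ is prime to $p$, then $D$ is a stratum by going up and Lemma~\ref{strata}. This proves the claim.

Suppose that $\dim X=\dim Y$. Take $\varphi$ to be pulled back from $Y$. The left side of \eqref{congruence} is then $\deg(u)\ord_E(\varphi)$. Thus
\begin{equation}
\label{degreeformula}
\deg(u)\,\lambda_{E/Y}=\sum_{D}\deg(D/E)\,\lambda_{D/X},
\end{equation}
summed over the divisorial strata with image $E$. Contracting with $\omega$ gives the desired equality in the summand $E$.

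Suppose that $\dim X=\dim Y+1$. Write $\omega=\chi\wedge\omega'$ with $\omega'$ a generator of $\bigwedge^{\dim Y}M_Y$. A divisorial stratum $D$ dominating $Y$ has $M_D=M_Y$, so $\iota_{D/X}\,\omega=\lambda_{D/X}(\chi)\,\omega'$. Now apply \eqref{congruence} with $E=Y$. Its left side is the degree of a principal divisor on the generic fiber of $u$, which is zero. Hence $u_*\partial[X,\omega]=0$.
\end{proof}

\begin{lemma}
\label{blowup}
If $\pi:X'\to X$ is a blowup of a full variety, then $\pi_*$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The variety $X'$ is full by going down. Let $W$ be the center. We first list the strata of $X'$ whose image is a given stratum $S$. If $S\not\subset W$, the only one is the strict transform of $S$, which is a stratum by Lemma~\ref{strata}.

If $S\subset W$, then $W$ contains a fixed point, so it is irreducible and is a stratum. Its normal bundle is a sum $N_1\oplus\dots\oplus N_c$ of line bundles with distinct $A_W$-weights. The subvarieties
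$$S_J\coloneqq\PP\Big(\bigoplus_{j\in J}N_j|_S\Big),\qquad\emptyset\neq J\subset\{1,\dots,c\},$$
are strata by Lemma~\ref{strata}. To see that there are no others, note that a fixed point of $X'$ over $W$ has local parameters $x_1,x_2/x_1,\dots,x_c/x_1,x_{c+1},\dots,x_n$ after renumbering, where $x_1,\dots,x_c$ cut out $W$. A stratum through this point with image $S$ is cut out by $x_1$, some of the $x_j/x_1$, and those $x_l$ with $l>c$ which vanish on $S$. It is therefore one of the $S_J$.

Filter both complexes by the dimension of the image of a stratum in $X$. The associated graded of the cone of $\pi_*$ is a direct sum indexed by the strata $S$ of $X$. The summand for $S\not\subset W$ is acyclic. For $S\subset W$, it has one basis vector for each subset $J\subset\{1,\dots,c\}$, with $J=\emptyset$ standing for $S$ itself. The differential of $J$ is a combination of the sets $J\setminus\{j\}$, for $j\in J$, with all coefficients nonzero. Separating the sets which contain $1$ from those which do not exhibits this summand as the cone of an isomorphism. So it is acyclic too.
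\end{proof}

The next argument will be used for three different invariants. A \textit{homotopy functor} assigns a finite set $F(X)$ to each full $A$-variety, for every elementary abelian $p$-group $A$. It is required to be covariant for equivariant morphisms, to be unchanged when the action is pulled back along a surjection of groups, and to satisfy the following conditions:
\begin{itemize}
\item[(a)] blowups induce bijections;
\item[(b)] the inclusions $i_0,i_\infty:X\to X\times\PP^1$ induce the same map.
\end{itemize}
In (b) the group is $A\times\mu_p$, where $\mu_p$ acts trivially on $X$ and by scaling on $\PP^1$. Both $X$ and $X\times\PP^1$ are full for this group.

\begin{lemma}
\label{homotopy}
Every homotopy functor extends to equivariant rational maps. If two full varieties $X$ and $Y$ are stably $A$-birational, there are equivariant maps $f:X\dashrightarrow Y$ and $g:Y\dashrightarrow X$ which induce mutually inverse bijections on every homotopy functor.
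\end{lemma}

\begin{proof}
Let $\pi:X'\to X$ be an equivariant birational morphism of full varieties. There is another one $\pi':X''\to X'$ such that $\pi\pi'$ is a composition of blowups. So $\pi_*$ is surjective, and for the same reason $\pi'_*$ is surjective. Since $\pi_*\pi'_*$ is bijective, both maps are bijective.

For $f:X\dashrightarrow Y$, choose $\pi$ such that $f\pi$ is a morphism and put $f_*\coloneqq(f\pi)_*\pi_*^{-1}$. This is independent of $\pi$, because any two choices are dominated by a third. We have $(gf)_*=g_*f_*$ whenever the image of $f$ meets the domain of $g$. Indeed, $g$ has a resolution $Y'\to Y$ which is an isomorphism over that domain, and $f$ lifts to a rational map to $Y'$.

Now let $\Phi:X\times\A^a\dashrightarrow Y\times\A^b$ be equivariant and birational. Choose a point $(x_0,s)$ near which $\Phi$ is an isomorphism. Write
$$\Phi(x,s)=(f(x),\tau(x)),\qquad\Psi\coloneqq\mathrm{pr}_X\circ\Phi^{-1},\qquad g(y)\coloneqq\Psi(y,\tau(x_0)).$$
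Then $g$ is defined at $f(x_0)$. The rational map
$$h:X\times\PP^1\dashrightarrow X,\qquad h(x,z)\coloneqq\Psi\Big(f(x),\ \frac{\tau(x)+z^p\,\tau(x_0)}{1+z^p}\Big)$$
is $(A\times\mu_p)$-equivariant, and it is defined at $(x_0,0)$ and $(x_0,\infty)$. It satisfies $hi_0=\mathrm{id}$ and $hi_\infty=gf$. By (b), $g_*f_*=\mathrm{id}$. In particular $|F(X)|\leq|F(Y)|$. The opposite inequality holds by symmetry, so $f_*$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $A\coloneqq G[p]\cong(\Z/p)^{\oplus n}$. For $H\subset G$, every component of $X^{H[p]}$ has codimension at least the rank of $H$. Hence a component of $X^H$ of exactly that codimension is also a component of $X^{H[p]}$, and $\D_G(X)=\D_A(X)$. The same holds for $Y$. By going down, either both complexes $\Dtop_A$ are empty, or both varieties are full. Assume the latter.

The functor $H_i(C_\bullet(-))$ satisfies (a) by Lemma~\ref{blowup}. If $\xi$ is the weight of the coordinate on $\PP^1$, then $[S,\omega]\mapsto[S\times\PP^1,\xi\wedge\omega]$ is a chain homotopy between $i_{0*}$ and $i_{\infty*}$. So (b) holds. Now apply Lemma~\ref{homotopy} and \eqref{comparison}.
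\end{proof}

Lemma~\ref{push} depends on working modulo $p$, so part (2) needs a further argument. For the rest of the proof, \textit{curves} and \textit{surfaces} are strata of dimensions one and two. Lemma~\ref{push}, applied to the map from a curve $C$ to a point, gives $\sum_{x\in C^A}\lambda_{x/C}=0$. Thus $|C^A|\geq2$. We call $C$ \textit{simple} if $|C^A|=2$. Rational curves are simple.

Let $\Pi(X)$ be the quotient of $X^A$ obtained by identifying the two fixed points on each simple curve. Let $\Lambda(X)$ be the set of curves together with a base point $*$, modulo the equivalence relation generated by these rules:
\begin{itemize}
\item $C\sim*$ if $C$ is simple;
\item $C_1\sim C_2$ if they are distinct curves on a surface whose other curves are all simple.
\end{itemize}
For a morphism $u$, put $u_*C\coloneqq u(C)$ if $C\to u(C)$ is finite of degree prime to $p$, and $u_*C\coloneqq*$ otherwise. The base point is sent to the base point.

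\begin{lemma}
\label{curves}
Both $\Pi$ and $\Lambda$ are homotopy functors.
\end{lemma}

\begin{proof}
If $C\to u(C)$ has finite degree prime to $p$, it is surjective on fixed points by \eqref{degreeformula}. Otherwise $u_*\partial[C,\omega]=0$. So a simple curve either maps onto a simple curve with degree prime to $p$, or is sent to $*$ and has its two fixed points identified. This shows that $\Pi$ is a functor and that $u_*$ respects the first rule for $\Lambda$.

Let $C_1,C_2\subset S$ be as in the second rule, and put $E_j\coloneqq u_*C_j$. To show that $E_1\sim E_2$, we may assume that $E_1\neq E_2$ and that $E_1$ is a nonsimple curve. For $\omega\ne0$, the nonsimple curves occurring in $u_*\partial[S,\omega]$ are then exactly the nonsimple curves among $E_1,E_2$. This chain equals $\partial u_*[S,\omega]$. Hence $u(S)$ is a surface, and these are all of its nonsimple curves. If $E_2$ is a nonsimple curve, we get $E_1\sim E_2$. If not, we get $E_1\sim*\sim E_2$, because every surface contains at least two curves. So $\Lambda$ is a functor.

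For (a), we use the list of strata in the proof of Lemma~\ref{blowup}. The fixed points over a given fixed point are joined by rational curves, and every curve of $X$ has a lift mapping isomorphically to it. This proves (a) for $\Pi$. Two different lifts of a curve $C$ are sections $C_{\{i\}}$ and $C_{\{j\}}$ of the ruled surface $C_{\{i,j\}}$, whose other curves are fibers. So they are equivalent. Every surface of $X$ is the birational image of a surface of $X'$, and the exceptional curves of this map are rational. Thus lifting respects both rules. It is inverse to $\pi_*$, since the curves contracted by $\pi$ are rational. This proves (a) for $\Lambda$.

Condition (b) follows by considering the curves $\{x\}\times\PP^1$ and the surfaces $C\times\PP^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
As before, we may assume that $G=A$ and that $X$ and $Y$ are full. Top homology groups are free, so it suffices to compare the dimensions of $\widetilde H^{n-1}(\Dtop_A;\C)$.

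Since $p$ is odd, there is a character $\epsilon:\F_p^\times\to\C^\times$ with $\epsilon(-1)=-1$. For $x\in X^A$, the generator $\omega_x$ is an element of $\F_p^\times$. Identify the space of $(n-1)$-cochains with $\C[X^A]$ by sending the basis cochain of the simplex $x$ to $\epsilon(\omega_x)\,x$. By \eqref{incidence}, the coboundary of a curve $C$ becomes
$$\delta_C\coloneqq\sum_{x\in C^A}\epsilon(\lambda_{x/C}(\omega_C))\,x.$$
For a simple curve with fixed points $x$ and $y$, this is a nonzero multiple of $x-y$. For every surface $S$, we have $\sum_{C\subset S}\pm\delta_C=0$. It follows that the subspace $\ell(c)\subset\C[\Pi(X)]$ spanned by the image of $\delta_C$ depends only on the class $c\in\Lambda(X)$ of $C$, and that $\ell(*)=0$. Therefore
$$\widetilde H^{n-1}(\Dtop_A(X);\C)\cong\C[\Pi(X)]\Big/\sum_{c\neq*}\ell(c).$$

For $c\neq*$, let $\nu(c)$ be the least number of fixed points on a curve in the class $c$. We claim that if $u:X\dashrightarrow Y$ is equivariant and $u_*c\neq*$, then $\nu(u_*c)\leq\nu(c)$, and that equality implies $u_*\ell(c)=\ell(u_*c)$.

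Suppose first that $u$ is a morphism, and choose $C$ in the class $c$ with $|C^A|=\nu(c)$. The map $C\to u(C)$ has degree prime to $p$, so it is surjective on fixed points. This gives the inequality. In the case of equality it is bijective on fixed points, and \eqref{degreeformula} reads $\lambda_{x/C}=\deg(C/u(C))\,\lambda_{u(x)/u(C)}$. Hence $u_*\delta_C$ is a nonzero multiple of $\delta_{u(C)}$. For a blowup equality always holds, because curves lift isomorphically. The claim follows for all rational maps.

Take $f$ and $g$ as in Lemma~\ref{homotopy}. By Lemma~\ref{curves}, they induce inverse bijections on $\Pi$ and on $\Lambda$. For $c\neq*$, we obtain $\nu(c)\geq\nu(f_*c)\geq\nu(g_*f_*c)=\nu(c)$. So the isomorphism $f_*:\C[\Pi(X)]\to\C[\Pi(Y)]$ carries each $\ell(c)$ to $\ell(f_*c)$, and the two quotients are isomorphic.
\end{proof}

Esser's invariant is not stable for arbitrary finite groups.

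\begin{example}
\label{nonabelian}
Let $G=S_3\times\Z/2$ act on the torus $T=\{t_1t_2t_3=1\}$ by permutations and inversion. Then $T$ is stably $G$-birational to its Lie algebra $\mathfrak t$ \cite[Proposition 9.11]{LPR}. Let $X$ be the blowup of the sextic del Pezzo surface containing $T$ at the three points with $t_1=t_2=t_3$. Let $Y$ be the blowup of $\PP(k\oplus\mathfrak t)$ at the origin. Both have abelian stabilizers.

Every abelian subgroup of rank two contains the inversion. On $Y$, the inversion fixes the exceptional curve and the line at infinity, and each of these meets the six reflection lines. So $\Dtop_G(Y)$ is the complete bipartite graph $K_{2,6}$, and $H_1\cong\Z^5$. On $X$, the inversion fixes the exceptional curve over the identity and the three points of order two in $T$. That curve meets the six reflection curves $\{t_i=t_j\}$ and $\{t_it_j=1\}$, which cross in pairs at the three points. So $\Dtop_G(X)$ consists of three triangles with a common vertex, and $H_1\cong\Z^3$. Together with Esser's theorem, this also recovers Iskovskikh's result that $X$ and $Y$ are not $G$-birational \cite{Isk}.
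\end{example}

\section{Applications}

By the no-name lemma, all faithful linear actions of a group are stably birational. For a diagonal action of a rank $n$ group on $\PP^n$, the dual complex is the sphere $S^{n-1}$. Thus, for a stably linearizable action as in Theorem~\ref{main}, $\Dtop_G(X)$ has the mod $p$ homology of $S^{n-1}$. The lower homology groups can give an obstruction when the top one does not.

\begin{example}[Real Projective Spaces]
Let $n\geq3$, and let $\sigma$ act on $(\PP^1)^n$ by inverting every coordinate. Let $X$ be the blowup of $(\PP^1)^n/\sigma$ at its singular points. This variety is rational, since $\sigma$ acts by $-1$ in the coordinates $(1-x_i)/(1+x_i)$. The action of $G=\mu_2^n$ by sign changes descends to $X$.

The singular points are permuted freely by $G$. If a $\sigma$-orbit is $G$-invariant, then at most one of its coordinates lies in $\mathbb{G}_{\mathrm m}$. No element of $G$ can exchange its two points, so they are both torus-fixed. Hence $\Dtop_G(X)$ is the quotient of the boundary of the cross-polytope by the antipodal map, namely $\mathbb{RP}^{n-1}$. Its $H_1$ with $\F_2$-coefficients is nonzero, so the action is not stably linearizable. For $n$ even, $H_{n-1}(\D_G(X);\Z)\cong\Z$, just as for a linear action.
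\end{example}

For an action of $(\Z/p)^{\oplus n}$ with a fixed point on a smooth hypersurface of dimension $n\geq3$ and degree $d\geq3$, Esser's computation shows that the dual complex has the homology of a wedge of $d-1$ spheres of dimension $n-1$. By Theorem~\ref{main}, such an action is not stably linearizable, and its stable class even determines $d$. The first conclusion extends to smaller groups.

\begin{theorem}
\label{hypersurfaces}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of dimension $n\geq3$ and degree $d\geq3$. Let $G$ be an abelian group of rank $r>n/2+1$ acting faithfully on $X$.
\begin{enumerate}
\item If $r>n-\lfloor d/2\rfloor$, the action is not stably linearizable.
\item If $r>n-\lceil d/2\rceil$, the action is not linearizable.
\end{enumerate}
\end{theorem}

When $r<n$ there are no top simplices, but the set $\Pi(X)$ has a useful analogue. It is an equivariant form of $R$-equivalence, suggested by the specialization of $R$-equivalence over Laurent series fields \cite{Kollar}.

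Let $B$ be an abelian group acting on $X$, and let $L\supset k$ be a field. A \textit{link} is a morphism $u:\PP^1_L\to X_L$ which is equivariant when $B$ scales the coordinate of $\PP^1$ by some character, possibly trivial. Let $R_B(X,L)$ be the quotient of $X^B(L)$ by the equivalence relation generated by $u(0)\sim u(\infty)$ for all links $u$.

\begin{lemma}
\label{links}
The set $R_B(X,L)$ is a stable $B$-birational invariant of smooth projective varieties. It has exactly one element if the action is stably linearizable.
\end{lemma}

\begin{proof}
The projectivization of a representation over $L$ has a fixed $L$-point, and the line through two such points is a link. So $R_B$ has one element in this case.

Let $\pi$ be a blowup or a projection $X\times\PP^a\to X$. Its fibers over fixed $L$-points are projectivized representations. To see that $\pi$ induces a bijection, it is therefore enough to lift every link $u$. This is clear unless $u$ maps into the center of a blowup, with normal bundle $N$. In that case an eigenvector in $H^0(\A^1_L,u^*N)$ defines an equivariant section of $\PP(u^*N)$. As in the first paragraph of the proof of Lemma~\ref{homotopy}, every equivariant birational morphism now induces a bijection.
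\end{proof}

\begin{proposition}
\label{criterion}
Let an elementary abelian $p$-group $B$ act diagonally on $\PP^{n+1}$. Suppose that $m\geq2$ coordinates have weight zero, and that the other coordinates $x_j$, $j\in J$, have nonzero weights $\chi_j$, no two of which are proportional. Let $X$ be an invariant smooth hypersurface of degree $d\geq\max(m,3)$. Then $X^B\neq\emptyset$, and the action on $X$ is not stably linearizable.
\end{proposition}

\begin{proof}
Let $X=\{F=0\}$, where $F$ has weight $\psi$. Let $P\cong\PP^{m-1}$ be the subspace where all the $x_j$ vanish, and let $P_j$ be the span of $P$ and the $j$th coordinate point. The derivative $\partial F/\partial x_j$ vanishes on $P$ unless $\chi_j=\psi$. If $P\subset X$, then at most one partial derivative of $F$ is nonzero on $P$, and its zeros are singular points of $X$. So $P\not\subset X$ and $\psi=0$. By comparing weights, the derivatives of $F$ in the directions normal to $P$ vanish on $P$, and likewise for $P_j$. Hence $Y\coloneqq X\cap P$ and $X_j\coloneqq X\cap P_j$ are smooth hypersurfaces of degree $d$ in $P$ and $P_j$. In particular, $\emptyset\ne Y\subset X^B$. So far we have not used that $m\leq d$.

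The image of a link is fixed pointwise by the kernel of a character. By the assumption on the weights, a link which meets $Y$ therefore lies in $Y$ or in some $X_j$. If $m=2$, then $Y$ consists of $d$ points and the $X_j$ are curves of positive genus. Such links are then constant, so $|R_B(X,k)|\geq d$ and Lemma~\ref{links} applies.

Suppose that $q\coloneqq\dim Y=m-2$ is positive. A stable linearization would be defined over a countable subfield, so we may assume that $k=\C$. Since $d\geq m$, we have $H^{q,0}(Y)\neq0$. Put $L\coloneqq\C(Y)$, and regard $Y_L$ as the generic fiber of the first projection $Y\times Y\to Y$. The closure of a zero-cycle on $Y_L$ is a correspondence, which acts on cohomology by pullback. Correspondences which do not dominate the first factor kill holomorphic forms. We obtain a homomorphism
$$\theta:\CH_0(Y_L)\to\mathrm{End}(H^{q,0}(Y)).$$
Let $\mathcal E$ be its image. Elements of $\mathcal E$ are induced by endomorphisms of $H^q(Y,\Z)$, so their eigenvalues are algebraic integers. Hence $\mathrm{id}\notin p\mathcal E$. Moreover, $\theta$ vanishes on $i_j^*\CH_1(X_{j,L})$, where $i_j:Y\to X_j$ is the inclusion. Indeed, the action of such a class factors through $i_{j*}:H^{q,0}(Y)\to H^{q+1,1}(X_j)$, and the target is $H^1(X_j,K_{X_j})=0$.

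Call $x\in X^B(L)$ \textit{essential} if $x\in Y(L)$ and $\theta(x)\notin p\mathcal E$. The generic point of $Y$ is essential, and the points of $Y(\C)$ are not. By Lemma~\ref{links}, it remains to show that if $u$ is a link and $u(0)$ is essential, then so is $u(\infty)$.

This is clear if $u$ lies in $Y$. Otherwise, $u$ lies in some $X_j$, and we write
$$u^*Y=a[0]+b[\infty]+\Delta$$
with $\Delta$ supported on $\mathbb{G}_{\mathrm m}$. Near $u(0)$, the divisor $Y\subset X_j$ has an equation of weight $\chi_j$. So $a\chi=\chi_j\neq0$, where $\chi$ is the weight of the coordinate on $\PP^1$. Thus $p\nmid a$, and $B$ acts on $\mathbb{G}_{\mathrm m}$ through a free action of $\mu_p$. The divisor $\Delta$ is invariant. Each closed point $z$ in its support either has an orbit of size $p$, on which $u$ is constant, or has $\mu_p$ acting faithfully on $L(z)$ over $L(u(z))$. Hence $u_*\Delta$ is divisible by $p$. Applying $\theta$ to $i_j^*u_*[\PP^1]$ gives
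$$a\,\theta(u(0))+b\,\theta(u(\infty))\in p\mathcal E,$$
where the second term is absent if $u(\infty)\notin Y$. Since the first term is not in $p\mathcal E$, the point $u(\infty)$ is essential.
\end{proof}

For part (2) of the theorem, we also need the following variant of the incompressibility argument of Kresch and Tschinkel \cite{KT2}.

\begin{lemma}
\label{ruled}
Let $B\cong(\Z/p)^{\oplus s}$ act faithfully on a smooth projective variety $X$. If $X^B$ has a component $Y$ of codimension $s$ and positive dimension which is not ruled, then the action is not linearizable.
\end{lemma}

\begin{proof}
A linear action has no such component. By equivariant weak factorization \cite{AKMW}, it suffices to compare $X$ with a blowup $X'$ along a center $W$. Note that a pointwise fixed subvariety of codimension $s$ is automatically a component of the fixed locus.

Given $Y\subset X$, we use its strict transform if $Y\not\subset W$. If $Y\subset W$, then $N_{W/X}|_Y$ is a quotient of $N_{Y/X}$, so it has distinct weights. Any of its eigenbundles gives a fixed copy of $Y$ in $X'$. Conversely, a component of $(X')^B$ is either a strict transform or the projectivization of an eigenbundle over a component of $W^B$. If it is not ruled, it maps birationally to its image in $X^B$.
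\end{proof}

\begin{proof}[Proof of Theorem~\ref{hypersurfaces}]
We may replace $G$ by a subgroup $A\cong(\Z/p)^{\oplus r}$. By going down, we may assume that $X^A\neq\emptyset$. Since $n\geq3$, the action extends to $\PP^{n+1}$, and the fixed point lets us lift it to a linear action. Choose coordinates $x_0,\dots,x_{n+1}$ with weights $\chi_0,\dots,\chi_{n+1}$, and let $\psi$ be the weight of the equation $F$ of $X$. Because the action is faithful, the affine span of the $\chi_i$ is $A^*$. We are free to translate all the $\chi_i$ by a common character.

We first show that two weights coincide. Suppose that they are distinct. By smoothness, for each $i$ the form $F$ contains a monomial $x_i^{d-1}x_j$. So the affine map
$$\sigma(\chi)\coloneqq\psi-(d-1)\chi$$
preserves the set of weights. The fixed point on $X$ is a coordinate point, and there $j\neq i$. Hence $\sigma$ is not the identity.

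If $p\nmid d-1$, then $\sigma$ is a translation or a homothety. Let $t$ be the number of its orbits of size at least two on the weights. The weights lie on $t$ parallel or concurrent lines. Thus $r\leq t\leq(n+2)/2$, contrary to our assumption.

If $p\mid d-1$, then $\psi$ is one of the weights. After translating and renumbering, we have $\psi=\chi_0=0$, and $\chi_1,\dots,\chi_r$ is a basis of $A^*$. For $1\leq i<j\leq r$, no monomial of degree $d$ in $x_i,x_j$ is invariant, so $X$ contains the corresponding coordinate line. At least two partial derivatives of $F$ are nonzero on this line, by smoothness. So $F$ contains a monomial $x_i^ax_j^{d-1-a}x_l$ with $l\neq0$, and $\chi_l=a(\chi_j-\chi_i)$ is nonzero. These weights are different for different pairs $i<j$, and they differ from $\chi_0,\dots,\chi_r$. Hence $n+2\geq1+r+\binom r2\geq2r$, again a contradiction.

For a nonempty set $I$ of indices, let $\rho(I)$ be the dimension of the affine span of $\{\chi_i\}_{i\in I}$. A pair of equal weights satisfies
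$$|I|\geq2\rho(I)+2.$$
Choose $I$ maximal with this property. Put $m\coloneqq|I|$, and let $J$ be the complement of $I$. Translate so that some $\chi_i$ with $i\in I$ is zero, and let $B\coloneqq\bigcap_{i\in I}\ker\chi_i$. This group has rank $r-\rho(I)$. For $j\in J$, the character $\chi_j|_B$ is nonzero, or else we could add $j$ to $I$ without changing $\rho$. No two of these characters are proportional, or else we could add two indices and raise $\rho$ by only one. So the weights of $B$ are as in Proposition~\ref{criterion}.

The $\chi_j|_B$ span $B^*$, so $e\coloneqq|J|-(r-\rho(I))$ is nonnegative. From $|J|=n+2-m$ and $\rho(I)\leq m/2-1$, we get
$$m+2e\leq2(n+1-r).$$
In case (1) the right side is at most $d$, and Proposition~\ref{criterion} finishes the proof.

In case (2) the right side is at most $d+1$, so we are done unless $m=d+1$ and $e=0$. Then the $\chi_j|_B$ form a basis of $B^*$. Let $Y$ and $X_j$ be the smooth hypersurfaces from the proof of Proposition~\ref{criterion}. If $d\geq4$, then $Y$ has degree $d$ in $\PP^d$. It is birationally superrigid \cite{dF}, hence not ruled, and Lemma~\ref{ruled} applies to $B$ and $Y$. If $d=3$, then $J$ is nonempty and each $X_j$ is a smooth cubic threefold. It is unirational and irrational \cite{CG}, hence not ruled. Lemma~\ref{ruled} then applies to $\ker(\chi_j|_B)$ and $X_j$.
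\end{proof}

\begin{example}[Stably Linearizable Cubics]
\label{cubics}
For every $n\geq3$, Tschinkel and Zhang \cite[Proposition 5.1]{TZ} prove that the smooth cubic
$$X=\{(x_4-2x_3)x_1^2+3(x_4+2x_3)x_2^2+3x_3^2x_4-x_4^3+z_1^3+\dots+z_{n-2}^3=0\}\subset\PP^{n+1}$$
is stably rational. We check that the action of $G=\mu_3^{n-2}$ on the $z_j$ is stably linearizable.

Put $w_j\coloneqq z_j/x_3$, $K\coloneqq k(w_1,\dots,w_{n-2})$, and $\beta\coloneqq\sum w_j^3$. The generic fiber of the projection to the $w_j$ is a smooth cubic surface defined over $K^G$. Contracting its line $x_3=x_4=0$ gives a quartic del Pezzo surface $S$ with a $K^G$-point. The proof in \cite{TZ} shows that $S_K$ is stably rational. By \cite[Corollary 4.3]{TZ}, stable rationality of a quartic del Pezzo surface with a rational point depends only on the image of the Galois group in the Weyl group $W(D_5)$.

Let $\Gamma\subset\Gamma_0$ be these images over $K$ and over $K^G$. The index is a power of $3$. Three singular fibers of the conic bundle given by the line lie over the roots of $t^3-3t-\beta$, which is irreducible over $K$. So $3$ divides $|\Gamma|$. Since $9$ does not divide $|W(D_5)|=1920$, we have $\Gamma=\Gamma_0$, and $S$ is stably rational over $K^G$. After adjoining invariant variables, $k(X)$ is thus generated over $K$ by algebraically independent invariant elements. As $G$ acts linearly on the $w_j$, the action on $X$ is stably linearizable.

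It is not linearizable, by Lemma~\ref{ruled} applied to the cubic threefold $z_2=\dots=z_{n-2}=0$.
\end{example}

So the largest rank of a stably linearizable abelian action on a smooth cubic of dimension $n\geq3$ is either $n-2$ or $n-1$.

\begin{remark}
Decomposition of the diagonal cannot rule out rank $n-1$. Let $\mu_3^{n-1}$ act on the Fermat cubic with weights $0,0,\chi_1,\chi_1,\chi_2,\dots,\chi_{n-1}$, where the $\chi_i$ form a basis. The line $x_0+x_1=x_2+x_3=x_4=\dots=x_{n+1}=0$ is invariant. Every twist of the cubic therefore contains a line, so its Chow group of zero-cycles of degree zero is killed by $2$. This group is also killed by $3^{n-1}$, since the Fermat cubic is universally $\CH_0$-trivial \cite{CT2}. By \cite[Theorem 4.4]{KT3}, the action has an equivariant decomposition of the diagonal.
\end{remark}

\begin{example}[Low Rank]
\label{lowrank}
Let $d\geq3$, let $p$ divide $d$, and let $r$ be the least integer with $n\leq(p^r-1)/(p-1)$. Choose $n$ nonzero, pairwise nonproportional characters which span the character group of $G=(\Z/p)^{\oplus r}$. Let $G$ act by these on $n$ coordinates of $\PP^{n+1}$, and trivially on the other two. The Fermat hypersurface of degree $d$ is invariant. By Proposition~\ref{criterion}, every invariant smooth hypersurface of degree $d$ has a fixed point, and none is stably linearizable.
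\end{example}

For $d=3$, and for $d=4$ with $n\geq5$, Theorem~\ref{hypersurfaces} says that the rank of a stably linearizable abelian action is at most the Fano index $n+2-d$. We do not know whether this persists in higher degree.

\begin{question}
Is the rank of an abelian group acting faithfully and stably linearizably on a smooth Fano hypersurface of dimension $n\geq3$ and degree $d\geq3$ always at most $n+2-d$? Is this value attained for $d=3$?
\end{question}

\end{document}
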